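\documentclass[reqno,a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathbb D}
\newcommand{\E}{\mathbb E}
\newcommand{\cS}{\mathcal S}
\newcommand{\cD}{\mathcal D}
\newcommand{\sP}{\mathscr P}
\newcommand{\bv}{\boldsymbol v}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\nr}{\operatorname{nr}}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\begin{document}

\title{Kernel expansion of Lyapunov exponents without positivity}
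\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Alibabaei expressed the top Lyapunov exponent of an i.i.d.\ product of positive invertible $2\times2$ matrices as a Neumann series in an explicit infinite matrix. We remove the positivity. For invertible non-negative matrices the same series converges to the exponent, with one explicit exception. In another chart it does so for every finite family in $\mathrm{GL}_2(\R)$ that is not conjugate to a family of similarities. Outside a short list of elementary families, the convergence is geometric and the finite sections of the infinite matrix converge. Our bound for their error is sharp for self-dual families, and improves the known bound for positive matrices.

After inserting explicit weights in the sections, we obtain a formula for the exponent of an arbitrary finite family of non-zero complex $d\times d$ matrices. We apply the results to intersections of translated Cantor sets, including the case of base $4$ that was left open, and to random recurrences with signs.
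\end{abstract}

\maketitle

\section{Introduction}

Fix finitely many square matrices $\{A_i\}_{i\in I}$ and positive weights $(w_i)_{i\in I}$ of sum $1$. Draw $i_1,i_2,\dots$ independently according to these weights, and put $A^{(n)}=A_{i_n}\cdots A_{i_1}$. The Furstenberg--Kesten theorem \cite{FKe} provides the \textbf{top Lyapunov exponent}
\[
\lambda=\lim_{n\to\infty}\frac1n\log\|A^{(n)}\|\ \text{(almost surely)}
=\lim_{n\to\infty}\frac1n\E\log\|A^{(n)}\|.
\]
The problem of calculating this number was raised by Kingman \cite{Kin}.

For positive matrices, Pollicott \cite{Pol} obtained $\lambda$ from a Fredholm determinant, and Jurga--Morris \cite{JM} made the error bounds effective. Bai \cite{Bai} and Bandtlow--Slipantschuk \cite{BS} used finite approximations of transfer operators. Recently Alibabaei \cite{A1} introduced \emph{kernel expansion}. It gives, for positive invertible $2\times2$ matrices, an explicit infinite matrix $T$ and a vector $\bv$ with
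\begin{equation}\label{eq:series}
\lambda=\sum_{n=0}^\infty (T^n\bv)_0 .
\end{equation}
Replacing $T$ by its $M\times M$ corner causes an error exponentially small in $M$. The paper \cite{A1} also treats families that are conjugate to positive ones, and outlines a version for positive $d\times d$ matrices without a truncation estimate. The sequel \cite{A2} covers uniformly hyperbolic Markov products. All these results need a cone, or a multicone, that is mapped strictly into itself.

We show that kernel expansion needs no such hypothesis. For $2\times2$ matrices we allow zero entries, negative entries, and elliptic or parabolic elements. We determine exactly which non-negative families satisfy \eqref{eq:series}, and we prove that the finite sections still converge, with a sharp error bound. For matrices of any size we prove that weighted finite sections converge to $\lambda$, with no assumption of positivity, irreducibility or invertibility.

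Several ingredients have a history. For strongly irreducible proximal families, Le Page's spectral gap \cite{LP} would also give geometric convergence of the untruncated series, and it underlies the discretization of Baraviera--Duarte \cite{BD}. It does not directly control the corners of $T$, which are not Markov matrices. We use instead the Dirichlet space, on which $\mathrm{SL}_2(\R)$ acts by discrete series representations. These appear in connection with Lyapunov exponents in \cite{CTT}. The passage from almost invariant vectors to invariant measures follows Furstenberg \cite{Fur} and Shalom \cite{Sha}, and our truncation estimate is a variant of C\'ea's lemma. The result for arbitrary size is a form of stability under small noise, a phenomenon established by Ledrappier--Young \cite{LY} and Froyland--Gonz\'alez-Tokman--Quas \cite{FGQ}. We prove it using subharmonicity, in the manner of Herman \cite{Her}.

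The rest of this section states the results and two applications. Section \ref{sec:lemmas} explains the method and proves the basic lemmas. Sections \ref{sec:one}, \ref{sec:two} and \ref{sec:three} prove the three main theorems, and the last of them also proves the applications. Section \ref{sec:last} treats Markov products and says what remains open.

\subsection{Preliminaries}

Write $\D_r=\{z\in\C:|z|<r\}$ and $\D=\D_1$. On $\C^2$ we use the Euclidean norm and the form $[x,y]=x_2\bar y_2-x_1\bar y_1$. Let $\cS$ be the semigroup of invertible maps of $\C^2$, linear or conjugate-linear, that send the cone $\{x:[x,x]>0\}$ into itself. Thus $g\in\cS$ has the form $gx=Gx$ or $gx=\overline{Gx}$ with $G=\mat\alpha\beta\gamma\delta$. Put $|\det g|=|\det G|$ and
\[
f_g(z)=\frac{\alpha z+\beta}{\gamma z+\delta}\quad\text{or its complex conjugate, respectively},
\qquad \ell_g(z)=\log|\gamma z+\delta|.
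\]
Then $f_g(\D)\subset\D$. The \textbf{dual} $g^\sharp$ is defined by $[gx,y]=[x,g^\sharp y]$ for linear $g$, and by $[gx,y]=\overline{[x,g^\sharp y]}$ for conjugate-linear $g$.

Matrices give elements of $\cS$ in two ways, and neither changes $\lambda$.

\smallskip
\textbf{Chart (N).} For an invertible non-negative $A$, let $g=HA^\top H^{-1}$ with $H=\mat1{-1}11$. In the coordinate $t=(1+z)/(1-z)$, the disc is the right half-plane and $f_g$ is the projective action of $A^\top$. In the coordinate $1/t$, the map $f_{g^\sharp}$ is the projective action of $A$.

\smallskip
\textbf{Chart (R).} Write $A\in\mathrm{GL}_2(\R)$ as $\zeta\mapsto\alpha\zeta+\beta\bar\zeta$ on $\R^2=\C$. The matrix $G_A=\mat\alpha\beta{\bar\beta}{\bar\alpha}$ is unitarily conjugate to $A$ and multiplies the form by $\det A$. The isometric involution $\iota(x_1,x_2)=(\bar x_2,\bar x_1)$ commutes with $G_A$ and changes the sign of $[x,x]$. Let $g=G_A$ if $\det A>0$, and $g=\iota G_A$ otherwise. Then $A\mapsto g$ is a norm-preserving homomorphism into $\cS$, with $f_g(\D)=\D$ and $g^\sharp=|\det A|\,g^{-1}$. On $\partial\D$, the map $f_g$ is the action of $A$ on lines, in the coordinate $\zeta/\bar\zeta$.

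\smallskip
We now define the infinite matrix. For $k,n\ge1$ let
\[
t_{0,n}=\Big(\frac\beta\delta\Big)^n,\qquad
t_{k,n}=\sum_{j=1}^{\min\{k,n\}}\binom nj\binom{k-1}{j-1}
\Big(\frac\beta\delta\Big)^{n-j}\Big(-\frac\gamma\delta\Big)^{k-j}\Big(\frac{\det G}{\delta^2}\Big)^j .
\]
For linear $g$, the matrix $T(g)=(b_{k,n})_{k,n\in\mathbb Z}$ has entries $b_{k,n}=t_{k,n}$ and $b_{-k,-n}=\overline{t_{k,n}}$ for $k\ge0$ and $n\geq1$. Its other entries are zero. For conjugate-linear $g$, interchange the columns $n$ and $-n$ of $T(G)$. In both cases the vector $\bv(g)$ has entries
\[
v_0=\log|\delta|,\qquad v_k=\overline{v_{-k}}=-\frac{(-\gamma/\delta)^k}{2k}\quad(k\ge1).
\]
For a finite weighted family $\{g_i\}_{i\in I}\subset\cS$, write $f_i=f_{g_i}$ and
\[
T=\sum_i w_iT(g_i),\qquad \bv=\sum_i w_i\bv(g_i),\qquad K=\max_i\|g_i\|\,\|g_i^{-1}\|.
\]
The \textbf{sections} $T_M$ and $\bv^{(M)}$ retain the indices of modulus less than $M$.

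In chart (N), the matrix $T$ consists of two copies of the matrix of \cite[Theorem 1.1]{A1}, sharing the index $0$. The entries $v_{\pm k}$ are half of the $k$-th entry used there. Hence the numbers $(T^n\bv)_0$ and $(T_M^n\bv^{(M)})_0$ are exactly those of \cite{A1}.

\begin{definition}
The family is \textbf{elementary} if some probability measure on $\partial\D$ is invariant under every $f_i$. It is \textbf{compact} if every $f_i$ maps $\D$ onto $\D$ and the $f_i$ have a common fixed point in $\D$. It is \textbf{self-dual} if the weighted families $\{f_{g_i}\}$ and $\{f_{g_i^\sharp}\}$ have the same distribution.
\end{definition}

\subsection{Main results}

\begin{theorem}\label{thm:one}
Let $\{g_i\}_{i\in I}\subset\cS$ be a finite weighted family with top Lyapunov exponent $\lambda$.
\begin{enumerate}
\item If the family is not compact, then $\lambda=\sum_{n\ge0}(T^n\bv)_0$.
\item If it is not elementary, there is $0<q<1$ such that, for all $n,M\ge1$, both $|(T^n\bv)_0|$ and $|(T_M^n\bv^{(M)})_0|$ are at most $2q^{n-1}\log K$.
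\end{enumerate}
\end{theorem}

The number $q$ is any upper bound less than $1$ for a certain numerical radius. Explicit choices are given in Subsection \ref{sub:q}.

\begin{corollary}\label{cor:one}
Let $\{A_i\}_{i\in I}$ be a finite family of invertible real $2\times2$ matrices.
\begin{enumerate}
\item Suppose the $A_i$ are non-negative, and use chart \textup{(N)}. Then \eqref{eq:series} holds unless all $A_i$ are multiples of a single matrix $\mat01s0$ with $s\ne1$. In that case the series diverges. The family is elementary only if the $A_i$ are all upper triangular, all lower triangular, or all monomial.
\item Use chart \textup{(R)}. Then \eqref{eq:series} holds unless the $A_i$ are simultaneously conjugate to multiples of orthogonal matrices. The family is elementary only in that case, or if it preserves a line or a pair of lines.
\end{enumerate}
\end{corollary}

Thus, up to scalar factors, the divergent example in \cite[Example 5.7]{A1} is the only non-negative one. For compact families no series is needed, since $\lambda=\frac12\sum_iw_i\log|\det A_i|$.

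We turn to truncation. Put
\[
\lambda_{N,M}=\sum_{n=0}^{N-1}\big(T_M^n\bv^{(M)}\big)_0,\qquad \lambda_M=\lim_{N\to\infty}\lambda_{N,M}.
\]
Let $Z_n=f_{i_n}\circ\cdots\circ f_{i_1}(0)$. For a non-elementary family we shall see that the limits $m_k=\lim_n\E Z_n^k$ exist; they are the moments of a stationary measure. Define
\[
\tau_M=\sum_{k\ge M}\frac{|m_k|^2}{k},
\]
and define $Z_n^\sharp$, $m_k^\sharp$ and $\tau_M^\sharp$ in the same way from the dual family.

\begin{theorem}\label{thm:two}
For every non-elementary family and all $N,M\ge1$,
\begin{equation}\label{eq:error}
|\lambda-\lambda_{N,M}|\le\frac{2\log K}{1-q}\,q^{N-1}+2\sqrt{\tau_M\tau_M^\sharp}.
\end{equation}
Both $\tau_M$ and $\tau_M^\sharp$ are $O(M^{-\vartheta})$ for every $\vartheta<2\log(1/q)/\log K$. If the family is self-dual, then
\begin{equation}\label{eq:sharp}
(1-q)\,\tau_M\le\lambda_M-\lambda\le2\tau_M .
\end{equation}
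\end{theorem}

This is new even for positive matrices. In that case $f_{g_i^\sharp}(\D)\subset\D_r$ and $f_{g_i}(\D)\subset\D_{s}$ for some $r,s<1$. One may take $q=\min\{r,s\}$, and the last term of \eqref{eq:error} is at most
\[
\frac{2(rs)^M}{M\sqrt{(1-r^2)(1-s^2)}}.
\]
The corresponding term in \cite[Theorem 4.10]{A1} has order $N^2r^M$. On the other hand, \eqref{eq:sharp} shows that the error need not be exponentially small in $M$ for non-negative matrices (Example \ref{ex:slow}).

\medskip
Finally, let $\{A_i\}$ be non-zero complex $d\times d$ matrices, $d\ge2$. Let $X=\C\mathbb P^{d-1}$, with points represented by unit vectors, and let $m$ be its unitarily invariant probability measure. Then $L^2(m)=\bigoplus_{j\ge0}E_j$, where $E_j$ consists of the spherical harmonics of bidegree $(j,j)$. Choose an orthonormal basis $Y_0=1,Y_1,\dots$ adapted to this decomposition, and write $\deg k=j$ if $Y_k\in E_j$. Away from the kernels of the $A_i$, put
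\[
\sP h(x)=\sum_iw_i\,h\Big(\frac{A_ix}{\|A_ix\|}\Big),\qquad \phi(x)=\sum_iw_i\log\|A_ix\|.
\]
In this setting $T=(b_{k,n})_{k,n\geq0}$ and $\bv=(v_k)_{k\ge0}$ are given by
\[
b_{k,0}=0,\qquad b_{k,n}=\int(\sP Y_n)\,\overline{Y_k}\,dm\quad(n\ge1),\qquad v_k=\int\phi\,\overline{Y_k}\,dm.
\]
The \textbf{weighted sections} $\widetilde T_M$ and $\widetilde\bv^{(M)}$ retain the indices of degree at most $M$, and multiply row $k$ by $\omega_{M,\deg k}$, where
\[
\omega_{M,j}=\frac{M!\,(M+d-1)!}{(M-j)!\,(M+j+d-1)!}.
\]

\begin{theorem}\label{thm:three}
Let $\{A_i\}_{i\in I}$ be any finite weighted family of non-zero complex $d\times d$ matrices, with top Lyapunov exponent $\lambda\in[-\infty,\infty)$.
\begin{enumerate}
\item For each $M\geq1$, the series $\Lambda_M=\sum_{n\ge0}\big(\widetilde T_M^{\,n}\,\widetilde\bv^{(M)}\big)_0$ converges geometrically, and
\[
\lambda=\lim_{M\to\infty}\Lambda_M,\qquad \lambda\le\Lambda_M+\frac{d-1}{2(M+1)}.
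\]
\item If the $A_i$ are invertible and one of them is scalar, then $\lambda=\sum_{n\ge0}(T^n\bv)_0$.
\item Suppose that $d=2$ and that the $A_i$ are invertible, with no common invariant probability measure on $X$. Then \eqref{eq:series} converges geometrically. The series of the unweighted sections converge geometrically, uniformly in $M$, and their sums tend to $\lambda$.
\end{enumerate}
\end{theorem}

Adjoining the identity matrix with weight $\frac12$ halves the exponent. So part (2) gives a series for every finite family of invertible matrices.

\subsection{Application I: translated Cantor sets}

For an integer $b\geq2$ and digit sets $D_1,D_2\subset\{0,\dots,b-1\}$, let $\mathcal C_j\subset\R/\mathbb Z$ be the set of points having a base-$b$ expansion with digits in $D_j$. Consider the uniformly weighted matrices
\[
A_i=\Big(\#\big((D_1+i+j)\cap(D_2+kb)\big)\Big)_{j,k\in\{0,1\}}\qquad(0\le i<b).
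\]
Kenyon and Peres \cite[Theorem 1.2]{KP} proved that, if no product of these matrices vanishes, then $\dim_{\mathrm H}((\mathcal C_1+t)\cap\mathcal C_2)=\lambda/\log b$ for Lebesgue-almost every $t$. In \cite{A1} the series is obtained for special classes of digit sets, and a pair in base $4$ is left open \cite[Example 1.10]{A1}.

\begin{proposition}\label{prop:cantor}
Whenever all $A_i$ are invertible, we have, in chart \textup{(N)} and for almost every $t$,
\[
\dim_{\mathrm H}\big((\mathcal C_1+t)\cap\mathcal C_2\big)=\frac1{\log b}\sum_{n=0}^\infty(T^n\bv)_0 .
\]
For $b=4$, $D_1=\{0,1,3\}$ and $D_2=\{0,2,3\}$, we have $|\lambda-\lambda_{N,M}|=O\big(q^N+e^{-2\sqrt{2M}}\big)$ with $q<1$.
\end{proposition}

\subsection{Application II: recurrences with signs}

Chart (R) applies to random three-term recurrences with real coefficients, where \cite{A1} needed positive ones. A basic case is $x_{n+1}=x_n\pm s\,x_{n-1}$, with $s>0$ and independent fair signs, studied by Embree--Trefethen \cite{ET}. For $s=1$ its growth rate is Viswanath's constant \cite{Vis}.

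\begin{proposition}\label{prop:fib}
For every $s>0$, the family $\mat01{\pm s}1$ is non-elementary in chart \textup{(R)}. For $(x_0,x_1)\ne0$, almost surely
\[
\lim_{n\to\infty}\|(x_n,x_{n+1})\|^{1/n}=\exp\sum_{n=0}^\infty(T^n\bv)_0 ,
\]
and Theorem \ref{thm:two} applies to this series.
\end{proposition}

\section{The Dirichlet space and basic lemmas}\label{sec:lemmas}

\subsection{Outline of the method}

Up to constants, $T$ is an average of the composition operators $h\mapsto h\circ f_i$. It is observed in \cite{A1} that $T$ need not contract the supremum norm of the coefficients. We measure a function by its Dirichlet energy instead. Composition with a conformal map of $\D$ into $\D$ cannot increase this energy. If the average almost preserves it, then the energy density of $h$ is almost invariant under every $f_i$, and the family is elementary.

Hence $T$ has numerical radius less than $1$ modulo constants. This property passes to every compression, and in particular to the sections, because the monomials are orthogonal.

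\subsection{Definitions and lemmas}

Put $\theta(g)=|\det g|/\|g\|^2=(\|g\|\,\|g^{-1}\|)^{-1}$.

\begin{lemma}\label{lem:basic}
Let $g,g'\in\cS$. The function $\ell_g$ is harmonic near $\overline\D$, and
\begin{equation}\label{eq:cocycle}
f_{gg'}=f_g\circ f_{g'},\qquad \ell_{gg'}=\ell_g\circ f_{g'}+\ell_{g'}.
\end{equation}
We have $g^\sharp\in\cS$ and $\theta(g^\sharp)=\theta(g)$. Moreover,
\begin{gather}
|\delta|\le\|g\|\le2|\delta|,\qquad
\frac{|\det g|}{\sqrt2\,\|g\|}\le e^{\ell_g(z)}\le\sqrt2\,\|g\|\quad(z\in\overline\D),\label{eq:norm}\\
1-|f_g(0)|^2\ge\theta(g),\qquad |f_g(z)-f_g(0)|\le\frac{4\theta(g)}{1-|z|}\quad(z\in\D).\label{eq:theta}
\end{gather}
\end{lemma}

\begin{proof}
For $z\in\overline\D$, the vector $g(z,1)$ is non-zero and lies in the closed cone. So $\gamma z+\delta\neq0$, whence $|\gamma|<|\delta|$. The vector $g(z,1)$ is $(f_g(z),1)$ times a scalar of modulus $e^{\ell_g(z)}$. This gives \eqref{eq:cocycle} and the second part of \eqref{eq:norm}. Integrating $|\alpha z+\beta|^2\le|\gamma z+\delta|^2$ over the circle gives $|\alpha|^2+|\beta|^2\le|\gamma|^2+|\delta|^2$, and hence the first part.

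The Schwarz--Pick inequality gives $1-|f_g(0)|^2\ge|\det g|/|\delta|^2\geq\theta(g)$. The other bound in \eqref{eq:theta} follows from $|f_g(z)-f_g(0)|=|\det g|\,|z|/(|\delta|\,|\gamma z+\delta|)$.

A vector $y$ lies in the open cone exactly when $[x,y]\ne0$ for all non-zero $x$ in the closed cone. Hence $g^\sharp\in\cS$. Finally, $g^\sharp$ is the Euclidean adjoint of $g$ conjugated by $\operatorname{diag}(-1,1)$, so it has the same singular values.
\end{proof}

Let $e_k(z)=z^k$ and $e_{-k}(z)=\bar z^k$ for $k\ge0$. The \textbf{Dirichlet space} $\cD$ consists of the complex harmonic functions $h=\sum_{k\ne0}h_ke_k$ on $\D$ for which
\[
\|h\|^2=\frac1\pi\int_\D|\nabla h|^2\,dA=2\sum_{k\neq0}|k|\,|h_k|^2<\infty .
\]
Write $\sigma[h]=\pi^{-1}|\nabla h|^2\,dA$, and let $\Pi_M$ be the orthogonal projection onto the span of the $e_k$ with $0<|k|<M$. For $y\in\D$ let
\[
R_y(z)=-\log|1-z\bar y|=\sum_{k\ne0}\frac{\overline{e_k(y)}}{2|k|}\,e_k(z).
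\]
Then $\langle h,R_y\rangle=h(y)$ and $\|R_y\|^2=-\log(1-|y|^2)$. For $g\in\cS$ define $C_gh=h\circ f_g-h(f_g(0))$. Conformal invariance of the energy gives
\begin{equation}\label{eq:push}
(f_g)_*\,\sigma[C_gh]=\sigma[h]\big|_{f_g(\D)} .
\end{equation}
In particular $\|C_g\|\le1$. If $f_g(\D)\subset\D_r$, then $\|C_g\|\le r$, because $\sigma[h](\D_r)=2\sum|k||h_k|^2r^{2|k|}$.

\begin{lemma}\label{lem:adjoint}
For $g\in\cS$ and $y\in\D$,
\[
\ell_g=\ell_g(0)-R_{f_{g^\sharp}(0)},\qquad C_g^*R_y=R_{f_g(y)}-R_{f_g(0)},\qquad C_g^*=C_{g^\sharp}.
\]
\end{lemma}

\begin{proof}
Taking logarithms in $|[g(z,1),(y,1)]|=|[(z,1),g^\sharp(y,1)]|$ gives
\[
\ell_g(z)-R_y(f_g(z))=\ell_{g^\sharp}(y)-R_{f_{g^\sharp}(y)}(z).
\]
The case $y=0$ is the first identity. Subtracting it from the general case gives $C_gR_y=R_{f_{g^\sharp}(y)}-R_{f_{g^\sharp}(0)}$. The second identity restates the definition of $C_g$. Applied to $g^\sharp$, it shows that $C_{g^\sharp}^*$ and $C_g$ agree on the functions $R_y$, which span a dense subspace.
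\end{proof}

The next lemma is stated for graphs so that it also covers Markov products. For independent products the graph has a single vertex.

\begin{lemma}\label{lem:rigid}
Let each edge $e\colon i\to j$ of a finite strongly connected directed graph carry an element $g_e\in\cS$. Suppose that $|\zeta|=1$ and that $h_i^{(n)}\in\cD$ satisfy, as $n\to\infty$,
\[
\|h_i^{(n)}\|\to1\ \text{ for every vertex},\qquad \|C_{g_e}h_j^{(n)}-\zeta h_i^{(n)}\|\to0\ \text{ for every edge}.
\]
Then there are probability measures $\sigma_i$ on $\partial\D$ with $(f_{g_e})_*\sigma_i=\sigma_j$ for every edge.
\end{lemma}

\begin{proof}
Pass to a subsequence along which $\sigma[h_i^{(n)}]\to\sigma_i$ weakly on $\overline\D$, and $h_i^{(n)}\to h_i$ weakly in $\cD$. By Cauchy--Schwarz,
\begin{equation}\label{eq:tv}
\|\sigma[h]-\sigma[h']\|_{\mathrm{TV}}\le(\|h\|+\|h'\|)\,\|h-h'\| .
\end{equation}
So $\sigma[C_{g_e}h_j^{(n)}]\to\sigma_i$, and \eqref{eq:push} gives $(f_{g_e})_*\sigma_i\le\sigma_j$. Both sides have mass $1$, so they are equal.

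If all $h_i$ vanish, the gradients $\nabla h_i^{(n)}$ tend to zero locally uniformly. The $\sigma_i$ are then carried by $\partial\D$, and we are done.

Otherwise, use $C_{g_e}h_j=\zeta h_i$. It gives $\|h_i\|\le\|h_j\|$ along each edge, so all $h_i$ have the same non-zero norm. By \eqref{eq:push}, the measure $\sigma[h_j]$ is carried by $f_{g_e}(\D)$. A non-constant harmonic function has positive energy on every open set, so the disc $f_{g_e}(\D)$ equals $\D$. Thus $(f_{g_e})_*\sigma[h_i]=\sigma[h_j]$. Now sweep these measures onto $\partial\D$ by harmonic measure, which is conformally invariant, and normalize them.
\end{proof}

For an operator $S$ on a complex Hilbert space, let $\nr(S)=\sup_{\|h\|=1}|\langle Sh,h\rangle|$ be its numerical radius. We have $\|S\|\le2\nr(S)$, and Berger's inequality states that $\nr(S^n)\le\nr(S)^n$; see \cite{Pea}.

\begin{lemma}\label{lem:hilbert}
Suppose $\|S\|\le1$ and $\nr(S)\le q<1$. Let $\Pi$ be an orthogonal projection and $S_\Pi=\Pi S\Pi$. Then $\|S^n\|\le2q^n$ and $\|S_\Pi^n\|\le2q^n$. For vectors $x,y$ put
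\[
\eta=(\Id-S)^{-1}x,\qquad\xi=(\Id-S^*)^{-1}y,\qquad
\Delta=\langle\eta,y\rangle-\big\langle(\Id-S_\Pi)^{-1}\Pi x,\,y\big\rangle .
\]
Then $|\Delta|\le2\,\|\xi-\Pi\xi\|\,\|\eta-\Pi\eta\|$. If $S=S^*$ and $x=y$, then also $\Delta\ge(1-q)\|\eta-\Pi\eta\|^2$.
\end{lemma}

\begin{proof}
The bounds on the powers follow from $\nr(S_\Pi)\le\nr(S)$ and Berger's inequality. The vector $\eta'=(\Id-S_\Pi)^{-1}\Pi x$ lies in the range of $\Pi$. Put $e=\eta-\eta'$ and $\rho=(\Id-S)e$, so that $\Pi\rho=0$. Since $\|Se\|\le\|e\|$,
\[
\|\rho\|^2=2\operatorname{Re}\langle\rho,e\rangle-\|e\|^2+\|Se\|^2
\le2\operatorname{Re}\langle\rho,e\rangle=2\operatorname{Re}\langle\rho,\eta-\Pi\eta\rangle .
\]
Hence $\|\rho\|\le2\|\eta-\Pi\eta\|$. The upper bound now follows from
\[
\Delta=\langle e,y\rangle=\langle\rho,\xi\rangle=\langle\rho,\xi-\Pi\xi\rangle.
\]
In the self-adjoint case $\xi=\eta$. So $\Delta=\langle\rho,e\rangle\ge(1-q)\|e\|^2$, and $\|e\|\ge\|\eta-\Pi\eta\|$.
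\end{proof}

\section{Proof of Theorem \ref{thm:one}}\label{sec:one}

\subsection{The partial sums}

Identify a sequence $(h_k)_{k\in\mathbb Z}$ with the function $\sum h_ke_k$. We have
\[
\frac{\alpha z+\beta}{\gamma z+\delta}=\frac\beta\delta+\frac{\det G}{\delta^2}\cdot\frac z{1+\gamma z/\delta}.
\]
By the binomial theorem, $t_{k,n}$ is the coefficient of $z^k$ in the $n$-th power of this function. Thus $T(g)$ is the matrix of the bounded operator $h\mapsto h\circ f_g-h(0)$ on $\C\oplus\cD$. In particular, all sums defining $T^n\bv$ converge absolutely. Also, $\bv$ is the sequence of coefficients of $\phi=\sum_iw_i\ell_{g_i}$.

Let $g^{(n)}=g_{i_n}\cdots g_{i_1}$ and $a_n=\E\,\ell_{g^{(n)}}(0)$, with $a_0=0$. Induction with \eqref{eq:cocycle} gives $\sum_{k\le n}T^k\bv=\E\,\ell_{g^{(n+1)}}-a_n$. Evaluating at $0$, we obtain the telescoping identity of \cite{A1} in our setting:
\begin{equation}\label{eq:partial}
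\sum_{k=0}^n(T^k\bv)_0=a_{n+1}-a_n=\E\,\phi(Z_n).
\end{equation}
By \eqref{eq:norm}, $a_n/n\to\lambda$. Therefore, \emph{whenever the series converges, its sum is $\lambda$.}

\subsection{Proof of part (2)}

Define
\[
S=\sum_iw_iC_{g_i},\qquad u=\sum_iw_iR_{f_{g_i}(0)},\qquad u^\sharp=\sum_iw_iR_{f_{g_i^\sharp}(0)} .
\]
Then $\|S\|\le1$. By \eqref{eq:theta}, both $\|u\|^2$ and $\|u^\sharp\|^2$ are at most $\log K$. The operator $T$ kills constants, and sends $h\in\cD$ to $\langle h,u\rangle+Sh$. Lemma \ref{lem:adjoint} gives $\bv=v_0-u^\sharp$. With $S_M=\Pi_MS\Pi_M$, it follows that for $n\ge1$
\begin{equation}\label{eq:terms}
(T^n\bv)_0=-\langle S^{n-1}u^\sharp,u\rangle,\qquad
(T_M^n\bv^{(M)})_0=-\langle S_M^{n-1}\Pi_Mu^\sharp,u\rangle .
\end{equation}
For a unit vector $h$ and $|\zeta|=1$ we have
\begin{equation}\label{eq:defect}
\sum_iw_i\|C_{g_i}h-\zeta h\|^2\le2-2\operatorname{Re}\big(\bar\zeta\langle Sh,h\rangle\big).
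\end{equation}
If $\nr(S)=1$, there are unit vectors $h^{(n)}$ with $\langle Sh^{(n)},h^{(n)}\rangle\to\zeta$ and $|\zeta|=1$. Then \eqref{eq:defect} and Lemma \ref{lem:rigid} show that the family is elementary.

For a non-elementary family we may therefore fix $q\in(0,1)$ with $\nr(S)\le q$. Part (2) follows from \eqref{eq:terms} and Lemma \ref{lem:hilbert}. \qed

\subsection{Proof of part (1)}

Let $\check g^{(n)}=g_{i_1}\cdots g_{i_n}$ and $W_n=f_{\check g^{(n)}}(0)$. Then $W_n$ has the same law as $Z_n$. Since $W_{n+1}=f_{\check g^{(n)}}(f_{i_{n+1}}(0))$, inequality \eqref{eq:theta} gives a constant $C$ with
\begin{equation}\label{eq:W}
|W_{n+1}-W_n|\le C\,\theta(\check g^{(n)}).
\end{equation}
Put $\lambda'=\sum_iw_i\log|\det g_i|-\lambda$, so that $\lambda'\le\lambda$. Almost surely, $\frac1n\log\theta(\check g^{(n)})\to\lambda'-\lambda$.

If $\lambda'<\lambda$, then $W_n$ converges almost surely. As $\phi$ is continuous on $\overline\D$, the partial sums \eqref{eq:partial} converge.

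Suppose that $\lambda'=\lambda$. Let $\Gamma$ be the closed group of conformal and anticonformal maps of the Riemann sphere generated by the $f_i$. If $\Gamma$ were compact, each $f_i^{-1}$ would be a limit of positive powers of $f_i$, and so $f_i(\D)=\D$. Then $\Gamma$ would be a compact group of isometries of the hyperbolic plane and would fix a point, contrary to our hypothesis.

We now use a theorem of Derriennic \cite{Der} and Mukherjea \cite{Muk}. Let $\mu$ be a probability measure on a second countable locally compact group. If its support generates a non-compact closed subgroup, then $\mu^{*n}(L)\to0$ for every compact set $L$.

The sets $\{\theta\ge\varepsilon\}$ are compact in $\Gamma$. Hence $\theta(\check g^{(n)})\to0$ in probability. By \eqref{eq:W}, $\E h(Z_{n+1})-\E h(Z_n)\to0$ for every continuous $h$ on $\overline\D$. So every weak limit point $\nu$ of the laws of $Z_n$ satisfies $\nu=\sum_iw_i(f_i)_*\nu$. By \eqref{eq:cocycle},
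\[
n\int\phi\,d\nu=\int\E\,\ell_{g^{(n)}}\,d\nu\qquad(n\geq1).
\]
Dividing by $n$ and using \eqref{eq:norm}, we get $\lambda'\le\int\phi\,d\nu\le\lambda$. Thus every limit point of the partial sums \eqref{eq:partial} equals $\lambda$. \qed

\subsection{Proof of Corollary \ref{cor:one}}

(1) Suppose that some $A_i$ is not monomial. Then $f_i(\D)$ is a disc whose diameter is a proper subinterval of $(-1,1)$. Its closure meets $\partial\D$ in at most one point, which is $1$ or $-1$. A common invariant measure on $\partial\D$ must be the point mass there. In that case all $A_i^\top$ fix the same coordinate axis. This proves the assertion about elementary families.

By Theorem \ref{thm:one}, it remains to examine compact families. These consist of monomial matrices, whose actions on the right half-plane are $t\mapsto at$ and $t\mapsto a/t$. A common fixed point forces every $f_i$ to be either the identity or one fixed involution $z\mapsto(c-z)/(1-cz)$, with $c\in(-1,1)$. So $Z_n\in\{0,c\}$.

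If some $f_i$ is the identity, the law of $Z_n$ converges, and so does \eqref{eq:partial}. Otherwise $Z_n$ alternates between $0$ and $c$, while $\phi(c)-\phi(0)=\log(1-c^2)$. The series then diverges exactly when $c\neq0$, that is, when $s\ne1$.

(2) The family is compact exactly when it preserves a conformal structure on $\R^2$. By Furstenberg's lemma \cite{Fur}, a probability measure on the projective line that is invariant under a non-compact closed subgroup of $\mathrm{PGL}_2(\R)$ is supported on at most two points. Now apply Theorem \ref{thm:one}. \qed

\section{Proof of Theorem \ref{thm:two}}\label{sec:two}

We first identify the vectors $\xi$ and $\eta$ of Lemma \ref{lem:hilbert} as logarithmic potentials. We then bound their tails, and finally give explicit values of $q$.

\subsection{The error bound}

Apply Lemma \ref{lem:hilbert} with $x=u^\sharp$, $y=u$ and $\Pi=\Pi_M$. By Lemma \ref{lem:adjoint},
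\[
\E R_{Z_{n+1}}=u+S^*\,\E R_{Z_n},\qquad \E R_{Z^\sharp_{n+1}}=u^\sharp+S\,\E R_{Z^\sharp_n}.
\]
Since $R_0=0$, we obtain
\begin{equation}\label{eq:potential}
\E R_{Z_n}=\sum_{k<n}S^{*k}u\longrightarrow\xi,\qquad
\E R_{Z_n^\sharp}=\sum_{k<n}S^ku^\sharp\longrightarrow\eta .
\end{equation}
Comparing coefficients shows that $m_k$ and $m_k^\sharp$ exist, and that
\[
\|\xi-\Pi_M\xi\|^2=\tau_M,\qquad\|\eta-\Pi_M\eta\|^2=\tau_M^\sharp .
\]
By \eqref{eq:terms}, $\lambda_M-\lambda=\Delta$. So $|\lambda_M-\lambda|\le2(\tau_M\tau_M^\sharp)^{1/2}$. Adding the tail $\sum_{n\ge N}2q^{n-1}\log K$ proves \eqref{eq:error}. For a self-dual family we have $S=S^*$ and $u=u^\sharp$, and the last assertion of Lemma \ref{lem:hilbert} gives \eqref{eq:sharp}.

\subsection{Decay of the tails}\label{sub:tails}

A product $g$ of $n$ members of the family has $\theta(g)\ge K^{-n}$. So $z=f_g(0)$ satisfies $1-|z|^2\ge K^{-n}$, and
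\[
\|R_z-\Pi_MR_z\|^2=\sum_{k\ge M}\frac{|z|^{2k}}k\le K^n\exp(-MK^{-n}).
\]
Together with \eqref{eq:potential}, this gives, for every $n$,
\[
\sqrt{\tau_M}\le\frac{2\sqrt{\log K}}{1-q}\,q^n+K^{n/2}\exp\Big(-\frac{M}{2K^n}\Big).
\]
Here $K>1$, since otherwise the family would preserve arc length on $\partial\D$. Take $n=\lfloor c\log M/\log K\rfloor$ with $0<c<1$. The last term decays faster than any power of $M$, and the first is $O(M^{-c\log(1/q)/\log K})$. The same argument applies to $\tau_M^\sharp$. This proves Theorem \ref{thm:two}. \qed

\begin{example}\label{ex:slow}
Take $\mat2001$, $\mat1002$ and $\mat2112$ with equal weights, in chart (N). This family is self-dual and non-elementary, and $Z_n$ is real. With probability $3^{-j-1}$, the last $j+1$ steps consist of the third matrix followed by $j$ copies of the first. Then $Z_n\ge1-2^{2-j}$. For even $k$, choose $j$ with $8k\le2^j<16k$. On this event $Z_n^k\ge\frac12$, so $m_k\ge c\,k^{-\log_23}$ with $c>0$. By \eqref{eq:sharp},
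\[
\lambda_M-\lambda\ge c'M^{-2\log_23}\qquad\text{for some }c'>0.
\]
\end{example}

\subsection{Explicit values of $q$}\label{sub:q}

If all $f_{g_i}$, or all $f_{g_i^\sharp}$, map $\D$ into $\D_r$, then $\|S\|\le r$. This justifies the value of $q$ stated for positive matrices. The accompanying bound follows from $|m_k|\le s^k$ and $|m_k^\sharp|\le r^k$.

In general, let $h$ be a unit vector, let $\zeta$ be the phase of $\langle Sh,h\rangle$, and put $\varepsilon_i=\|C_{g_i}h-\zeta h\|$. Suppose that a product $g$ of length $L$ has $f_g(\D)\subset\D_r$ with $r<1$. Then $1-r\le\|C_gh-\zeta^Lh\|\le L\max_i\varepsilon_i$. By \eqref{eq:defect}, we may take
\[
q=1-\frac{(1-r)^2}{2L^2}\min_iw_i .
\]

Suppose instead that all $f_i$ map $\D$ onto $\D$, as in chart (R), and that the family is non-elementary. By the Hahn--Banach theorem, there are real continuous functions $\psi_i$ on $\partial\D$ with $\sum_i(\psi_i-\psi_i\circ f_i)\ge1$. This inequality persists for their harmonic extensions. Integrating it against $\sigma[h]$, and using \eqref{eq:push} and \eqref{eq:tv}, gives $1\le2\sum_i\|\psi_i\|_\infty\varepsilon_i$. By Cauchy--Schwarz and \eqref{eq:defect}, we may take
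\[
q=1-\Big(8\sum_i\|\psi_i\|_\infty^2/w_i\Big)^{-1}.
\]

\section{Proof of Theorem \ref{thm:three} and the applications}\label{sec:three}

\subsection{Proof of part (1)}

Consider the Berezin transform \cite{Ber}
\[
Bh(x)=\int\mathcal K(x,y)h(y)\,dm(y),\qquad\mathcal K(x,y)=\binom{M+d-1}M|\langle x,y\rangle|^{2M}.
\]
Under $\mathcal K(x,y)\,dm(y)$, the variable $t=|\langle x,y\rangle|^2$ has the beta distribution with density proportional to $t^M(1-t)^{d-2}$. In particular, $Bh\to h$ uniformly as $M\to\infty$ for continuous $h$.

The operator $B$ commutes with the unitary group, so it is scalar on each $E_j$. The zonal function of $E_j$ is proportional to $(1-t)^{2-d}\frac{d^j}{dt^j}\big[t^j(1-t)^{j+d-2}\big]$. Integrating by parts $j$ times shows that the scalar is $\omega_{M,j}$ for $j\le M$, and $0$ for $j>M$.

Put $Q=B\sP$. Then $\widetilde\bv^{(M)}$ represents $B\phi$, and $\widetilde T_M$ represents $h\mapsto Qh-\int h\,dm$ on $\bigoplus_{j\le M}E_j$. The partial sums telescope:
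\[
\sum_{k=0}^n\big(\widetilde T_M^{\,k}\,\widetilde\bv^{(M)}\big)_0=\int Q^nB\phi\,dm .
\]
The overlap $\int\min\{\mathcal K(x,y),\mathcal K(x',y)\}\,dm(y)$ is a positive continuous function of $(x,x')$. Hence the Markov operator $Q$ on $C(X)$ strictly contracts oscillations. So $Q^nh$ converges geometrically to $\rho(h)$, where $\rho$ is the unique $Q$-invariant probability measure. Define $\nu_M$ by $\nu_M(h)=\rho(Bh)$. This probability measure has a bounded density, and
\begin{equation}\label{eq:nuM}
\Lambda_M=\nu_M(\phi),\qquad\nu_M(h)=\nu_M(\sP Bh)\quad(h\in L^1(m)).
\end{equation}
Let $U_n(x)=\E\log\|A^{(n)}x\|$. Then $U_0=0$, and $U_{n+1}=\phi+\sP U_n$ away from the kernels of the $A_i$.

\smallskip
\emph{The inequality.} We may assume $\lambda>-\infty$, so that no product vanishes. Fix $x$, and write $y=\langle y,x\rangle x+y'$ with $y'\perp x$. On the unit sphere, the measure $\mathcal K(x,y)\,dm(y)$ is invariant under multiplication of $y'$ by a complex number of modulus $1$. For any matrix $G$, the function $\zeta\mapsto\log\|G(\langle y,x\rangle x+\zeta y')\|$ is subharmonic. The sub-mean inequality therefore gives $BU_n\ge U_n-c_M$, where
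\[
c_M=-\int\mathcal K(x,y)\log|\langle x,y\rangle|\,dm(y)=\frac12\sum_{j=1}^{d-1}\frac1{M+j}\le\frac{d-1}{2(M+1)} .
\]
By \eqref{eq:nuM},
\[
\nu_M(U_n)=\nu_M(\sP BU_n)\ge\nu_M(\sP U_n)-c_M=\nu_M(U_{n+1})-\Lambda_M-c_M .
\]
Thus $\nu_M(U_n)\le n(\Lambda_M+c_M)$.

Every matrix $G$ satisfies $\|Gx\|\ge\|G\|\,|\langle x,y\rangle|$ for all $x$, where $y$ is a top right singular vector. Since $\nu_M$ has a bounded density, $\nu_M(U_n)\ge\E\log\|A^{(n)}\|-C_M$ with $C_M$ independent of $n$. Letting $n\to\infty$ gives $\lambda\le\Lambda_M+c_M$.

\smallskip
\emph{The limit.} It remains to show that $\limsup_M\Lambda_M\le\lambda$. Choose a subsequence that realizes the upper limit and along which $\nu_M\to\nu$ weakly. Since $\phi$ is upper semicontinuous, $\limsup_M\Lambda_M\le\nu(\phi)$. We may thus assume $\nu(\phi)>-\infty$. Then $\nu$ gives no mass to the kernels of the $A_i$.

For continuous $h$, the function $\sP h$ is therefore bounded and continuous $\nu$-almost everywhere. By \eqref{eq:nuM}, $|\nu_M(h)-\nu_M(\sP h)|\le\|Bh-h\|_\infty\to0$. Hence $\nu$ is stationary, and
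\[
n\,\nu(\phi)=\nu(U_n)\le\E\log\|A^{(n)}\| .
\]
So $\nu(\phi)\le\lambda$. \qed

\subsection{Proof of part (2)}

Now $T$ represents the bounded operator $h\mapsto\sP h-\int h\,dm$ on $L^2(m)$. Therefore
\begin{equation}\label{eq:partiald}
\sum_{k=0}^n(T^k\bv)_0=\mu_n(\phi)=\int(U_{n+1}-U_n)\,dm,
\end{equation}
where $\mu_n$ is the law of the direction of $A^{(n)}x$ when $x$ has law $m$. The scalar matrix acts trivially on $X$, so $\mu_n$ is a binomial mixture of a fixed sequence of measures. Consequently $\|\mu_{n+1}-\mu_n\|_{\mathrm{TV}}\to0$, and every limit point $\nu$ of $(\mu_n)$ is stationary. We must show that $\nu(\phi)=\lambda$.

We use the following result of Furstenberg--Kifer \cite[Section 3]{FKi}. There is a proper invariant subspace $L$, either zero or with top exponent less than $\lambda$, such that every non-zero vector of $\C^d/L$ grows almost surely at rate $\lambda$.

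By the ergodic theorem, $\nu(\phi)=\lambda$ as soon as $\nu(\mathbb PL)=0$. So assume $L\ne0$, and write $\hat x$ for the class of $x$ in $\C^d/L$. The ergodic theorem also shows that every stationary measure on $\mathbb P(\C^d/L)$ has mean logarithmic growth $\lambda$. By Krylov--Bogolyubov averaging, $\frac1k\E\log(\|A^{(k)}\hat x\|/\|\hat x\|)\to\lambda$ uniformly in $\hat x\neq0$. Fix $k$ such that
\[
\E\log\frac{\|A^{(k)}\hat x\|}{\|\hat x\|}\ge\E\log\big\|A^{(k)}|_L\big\|+2\qquad(\hat x\neq0).
\]
Let $V(x)=\log(\|x\|/\|\hat x\|)$ for $x\notin L$. The increment $V(A^{(k)}x)-V(x)$ is uniformly bounded. Its mean is at most $-1$ when $x$ is close to $\mathbb PL$. For small $s>0$ it follows that
\[
\sP^ke^{sV}\le(1-s/2)\,e^{sV}+C .
\]
Also $e^{sV}\in L^1(m)$, and each $\mu_n$ has a bounded density. Hence $\sup_n\mu_n(e^{sV})<\infty$, which gives $\nu(\mathbb PL)=0$. \qed

\subsection{Proof of part (3)}

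Here $X$ is the round sphere. Let $\cD'$ be the Hilbert space of functions on $X$ with mean zero and finite Dirichlet energy. The $Y_k$ with $k\ge1$ form an orthogonal basis of it. By conformal invariance, $Sh=\sP h-\int\sP h\,dm$ is an average of unitary operators on $\cD'$.

If $\nr(S)=1$, then \eqref{eq:defect} and the first paragraph of the proof of Lemma \ref{lem:rigid} produce a common invariant probability measure on $X$. So $\nr(S)<1$.

By the Poincar\'e inequality there is $u\in\cD'$ with $\int\sP h\,dm=\langle h,u\rangle$ for all $h\in\cD'$. Then $(T^n\bv)_0=\langle S^{n-1}(\phi-v_0),u\rangle$ for $n\ge1$. The unweighted sections correspond to compressions of $S$ by orthogonal projections that increase to the identity. Lemma \ref{lem:hilbert} gives all the convergence statements. The sum of the series is $\lambda$, by \eqref{eq:partiald} and $\frac1n\int U_n\,dm\to\lambda$. \qed

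\subsection{Proofs of the applications}

\begin{proof}[Proof of Proposition \ref{prop:cantor}]
Since $D_1\cap(D_2+b)=\varnothing$, the matrix $A_0$ is lower triangular. Being invertible, it is not antidiagonal. So Corollary \ref{cor:one}(1) and the Kenyon--Peres theorem give the formula.

For the pair in base $4$, the matrices $A_0,\dots,A_3$ are
\[
\begin{pmatrix}2&0\\1&1\end{pmatrix},\quad\begin{pmatrix}1&1\\2&0\end{pmatrix},\quad
\begin{pmatrix}2&0\\1&2\end{pmatrix},\quad\begin{pmatrix}1&2\\0&2\end{pmatrix}.
\]
The second is neither triangular nor monomial, so the family is non-elementary. Let $t_n$ be the ratio of the coordinates of $A^{(n)}(1,1)^\top$, and put $\kappa_n=\max\{t_n,1/t_n\}$. Then $|Z_n^\sharp|=(\kappa_n-1)/(\kappa_n+1)$. The four matrices send $t$ to
\[
\frac{2t}{t+1},\qquad\frac{t+1}{2t},\qquad\frac{2t}{t+2},\qquad\frac{t+2}2 .
\]
The third map gives $\kappa_{n+1}\le\kappa_n+\frac12$, and the others give $\kappa_{n+1}\le1+\kappa_n/2$. Hence $y_n=\E e^{\kappa_n}$ satisfies $y_{n+1}\le\frac{\sqrt e}4y_n+\frac{3e}4\sqrt{y_n}$, and so it is bounded. Since
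\[
|Z_n^\sharp|^k\le e^{-2k/\kappa_n}\le e^{\kappa_n-2\sqrt{2k}},
\]
we get $m_k^\sharp=O(e^{-2\sqrt{2k}})$ and $\tau_M^\sharp=O(e^{-4\sqrt{2M}})$. Now use \eqref{eq:error} and $\tau_M\le\tau_1<\infty$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:fib}]
Call the two matrices $A_\pm$. The eigenvalues $\rho_1,\rho_2$ of $A_+$ are real and non-zero, with sum $1$ and distinct moduli. A measure invariant under $A_+$ is carried by its eigenlines, which have slopes $\rho_1$ and $\rho_2$. The matrix $A_+^{-1}A_-=\operatorname{diag}(-1,1)$ changes the sign of the slope, and so moves both lines off this pair. Hence the family is non-elementary.

In particular it has no invariant line, so every non-zero vector grows almost surely at rate $\lambda$ \cite{FKi}. Theorem \ref{thm:one} gives the formula.
\end{proof}

\section{Generalizations and limitations}\label{sec:last}

\subsection{Markov products}

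Let $(i_n)_{n\geq0}$ be a stationary irreducible Markov chain on $I$, with transition matrix $(p_{ij})$ and stationary vector $(w_i)$. Let $\lambda$ be the exponent of $g^{(n)}=g_{i_n}\cdots g_{i_1}$, where $g_i\in\cS$. Define
\[
\mathbf T=\big(p_{ij}T(g_j)\big)_{i,j\in I},\qquad\mathbf v=\Big(\sum_jp_{ij}\bv(g_j)\Big)_{i\in I},\qquad[h]_0=\sum_iw_i(h_i)_0 .
\]

\begin{theorem}
Suppose there are no probability measures $(\sigma_i)_{i\in I}$ on $\partial\D$ such that $(f_j)_*\sigma_i=\sigma_j$ whenever $p_{ij}>0$. Then $\lambda=\sum_{n\ge0}[\mathbf T^n\mathbf v]_0$. If every block is replaced by its $M$-th section, the sum of the first $N$ terms is $\lambda+O(q^N+M^{-\vartheta})$ for some $q<1$ and $\vartheta>0$.
\end{theorem}

The hypothesis holds whenever all $f_i$ map $\overline\D$ into $\D$, as happens for the positive local matrices of \cite{A2}. In chart (R) the theorem needs no uniform hyperbolicity.

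\begin{proof}
By induction, the $i$-th component of $\sum_{k\le n}\mathbf T^k\mathbf v$ is
\[
\E\big[\ell_{g^{(n+1)}}\mid i_0=i\big]-\sum_jp_{ij}\,\E\big[\ell_{g^{(n)}}(0)\mid i_0=j\big].
\]
So the partial sums are again $a_{n+1}-a_n$. Give $\cD^I$ the squared norm $\sum_iw_i\|h_i\|^2$, and put
\[
(Sh)_i=\sum_jp_{ij}C_{g_j}h_j,\qquad u_i=R_{f_{g_i}(0)},\qquad u_i^\sharp=\sum_jp_{ij}R_{f_{g_j^\sharp}(0)}.
\]
Stationarity gives $\|S\|\le1$ and the analogue of \eqref{eq:terms}.

Suppose that unit vectors $h^{(n)}$ satisfy $\langle Sh^{(n)},h^{(n)}\rangle\to\zeta$ with $|\zeta|=1$. As in \eqref{eq:defect}, $\|C_{g_j}h_j^{(n)}-\zeta h_i^{(n)}\|\to0$ whenever $p_{ij}>0$. Irreducibility then forces $\|h_i^{(n)}\|\to1$ for all $i$, and Lemma \ref{lem:rigid} contradicts the hypothesis. Thus $\nr(S)<1$, and Lemma \ref{lem:hilbert} applies.

By Lemma \ref{lem:adjoint}, each component of $\sum_{k<n}S^{*k}u$ or of $\sum_{k<n}S^ku^\sharp$ is a convex combination of functions $R_{f_g(0)}$ with $\theta(g)\ge K^{-n}$. The argument of Subsection \ref{sub:tails} therefore gives the rate in $M$.
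\end{proof}

\subsection{What remains open}

We have not proved that the \emph{unweighted} sections converge to $\lambda$ for $d\ge3$, or for elementary families with $d=2$. Theorem \ref{thm:three}(1) covers these cases only after weighting. For $d\geq3$, a standard consequence of property (T) shows that our Hilbert space argument has no direct analogue.

\begin{proposition}
For $d\ge3$, there is no continuous inner product on $C^\infty(X)/\C$ for which composition with every $A\in\mathrm{SL}_d(\C)$ is a contraction.
\end{proposition}

\begin{proof}
Otherwise $\pi(A)h=h\circ A^{-1}$ is a continuous unitary representation on the completion, and $c(A)=\log\|A^{-1}x\|$ is a non-zero continuous cocycle for it. The group $\mathrm{SL}_d(\C)$ has property (T), so Delorme's theorem gives a vector $\eta$ with $c(A)=\pi(A)\eta-\eta$; see \cite{BHV}. Since $c$ vanishes on $\mathrm{SU}(d)$, this subgroup fixes $\eta$. But averaging over $\mathrm{SU}(d)$ annihilates the dense subspace $C^\infty(X)/\C$. So $\eta=0$, a contradiction.
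\end{proof}

Theorem \ref{thm:three}(1) gives no rate of convergence. None can be effective in that generality, because the exponent of integer matrices is not algorithmically approximable \cite{TB}. For invertible, strongly irreducible and proximal families a rate does follow. Le Page's theorem \cite{LP,BQ} provides an $\alpha$-H\"older function $h$, for some $\alpha\in(0,1]$, with $h-\sP h=\phi-\lambda$. Then \eqref{eq:nuM} gives
\[
|\Lambda_M-\lambda|\le\|Bh-h\|_\infty=O(M^{-\alpha/2}).
\]

\end{document}
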